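\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\let\eps\varepsilon
\let\le\leqslant
\let\ge\geqslant
\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\bT{\mathbb T}
\def\bE{\mathbb E}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cQ{\mathcal Q}
\def\cX{\mathcal X}
\def\Real{\mathop{\rm Re}}
\def\div{\mathop{\rm div}}
\def\la{\langle}
\def\ra{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{deff}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An obstruction to feedback stabilization]
{Feedback stabilization for Navier--Stokes equations with small errors:\\ An almost sure obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stabilization of an unstable shear layer in a two or
three-dimensional periodic channel by a control on the walls. The equations
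are perturbed by random errors whose amplitude on each plane parallel to the
walls is at least $\eps$ times the size of the perturbation on that plane.
Suppose that the distance $L$ from the layer to the walls exceeds a constant
multiple of $\log(1/\eps)$. We prove that no nonanticipating control can then
keep the solution of the Navier--Stokes equations near the steady flow: every
nonzero perturbation leaves a fixed neighborhood with probability one. For the
Oseen equations we obtain almost sure exponential growth, and growth in mean
square under pointwise linear multiplicative noise. The Oseen equations can be
stabilized when $L$ is below another multiple of $\log(1/\eps)$, so this order
is exact.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question whether feedback can hold a viscous flow near
an unstable steady state when the flow is subject to unpredictable errors. In
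the absence of errors the answer is positive at every Reynolds number. Local
stabilization of the Navier--Stokes equations from the boundary was obtained by
Fursikov \cite{F1}, \cite{F3}, by Barbu, Lasiecka and Triggiani \cite{BLT},
and by Raymond \cite{R}. Fursikov \cite{F2} then introduced the \emph{real
process}, in which errors of calculation are added at every step, and built a
feedback that damps them. Duan and Fursikov \cite{DF} took these errors to be
independent random variables. They proved that the stabilized real process for
the Oseen equations is exponentially mixing, as a statistical description of
the retention of the flow near equilibrium.

In \cite{DF} the equations are linear and the size of the errors does not
depend on the state. The controller therefore pays nothing for creating a
large flow near the boundary. Rounding errors are different, since they are
proportional to the quantities being computed. A strong control then produces
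strong errors, and it is not clear that feedback can keep up with them. For
finite-dimensional systems with random parameters a threshold of this kind was
found by Athans, Ku and Gershwin \cite{AKG}. Lauga and Bewley \cite{LB}
observed, in a linear model of a spatially developing flow, that
stabilizability is lost in finite precision as the Reynolds number grows.

Our aim is to prove that retention can be impossible for the full
Navier--Stokes equations, in two and three dimensions, with errors of
arbitrarily small relative size $\eps$. The steady flow is any Rayleigh
unstable shear layer of finite thickness at high Reynolds number. The control
occupies both walls of a long periodic channel, at distance $L$ from the
layer. It may be nonlinear, may use the whole past of the flow and of the
errors, and need not have finite moments. If $L\ge C\log(1/\eps)$, it fails
with probability one. For the Oseen equations we also show that the order
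$\log(1/\eps)$ is exact.

The closest earlier work deals with the heat equation with multiplicative
noise. Its null controllability was studied by Barbu, R\u{a}\c{s}canu and
Tessitore \cite{BRT}, and proved by Tang and Zhang \cite{TZ} with a second
control in the diffusion term. One control in the drift suffices for noise
coefficients that are independent of the space variable (L\"u \cite{L}), and
L\"u and Wang \cite{LW} recently treated analytic coefficients. Feedback
stabilization of stochastic parabolic equations is obtained in \cite{HLP},
\cite{AHR}. In the opposite direction, Huang and Liu \cite{HL} constructed
smooth coefficients for which a single localized control of finite expected
energy cannot bring the solution exactly to zero. That noise can obstruct a
localized control is thus known from \cite{HL}. The obstruction proved here
concerns stabilization, holds almost surely and for a whole class of
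covariances, and survives the pressure and the nonlinear term. We know of no
earlier result of this kind for fluid equations.

The almost sure result requires the amplitude of the errors to be constant on
planes parallel to the walls. For errors proportional to the pointwise value
of the perturbation we prove less, namely growth in mean square for the Oseen
equations.

Section 2 describes the flow and its unstable modes. In Section 3 we state the
results and a criterion of almost sure instability, which uses a negative
power of the norm in the manner of Khasminskii \cite{Kh}. In Section 4 we
construct a process to which the criterion applies, and in Section 5 we check
its assumptions. Section 6 treats pointwise errors. Section 7 proves
stabilizability under exponentially small errors by Fursikov's method of
extension.

\section{Preliminaries on the stabilization problem}

\subsection{Formulation of the problem}

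Let $d=2$ or $3$ and $x=(x',z)$, where
$x'=(x_1,\dots,x_{d-1})\in\bT=(\bR/P\mathbb Z)^{d-1}$. Put $\kappa=2\pi/P$ and
$\Omega=\bT\times(-L,L)$. The measure $dx'$ is normalized to have mass one. We
write $\la f,g\ra=\int f\cdot g\,dx$, without complex conjugation, and
$\|\cdot\|$ for the norm of $L_2$. The steady flow is
\begin{equation}\label{2.1}
a(x)=U(z)e_1,\qquad U\in C^\infty(\bR),\qquad U'(z)=0\quad\mbox{for }|z|\ge R.
\end{equation}
It solves the Navier--Stokes equations with viscosity $\nu$ and force
$-\nu U''e_1$. A perturbation $v$ of this flow satisfies
\begin{equation}\label{2.2}
\partial_tv-\nu\Delta v+(a,\nabla)v+(v,\nabla)a+(v,\nabla)v+\nabla p=0,
\qquad \div v=0\quad\mbox{in }\Omega,
\end{equation}
and the control is the value of $v$ on the walls $z=\pm L$. Dropping the term
$(v,\nabla)v$ gives the Oseen equations. We measure perturbations by
\[
r_v(z)=\Big(\int_\bT|v(x',z)|^2dx'\Big)^{1/2},\qquad
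\|v\|_*=\mathop{\rm ess\,sup}_{|z|<L}r_v(z).
\]
The norm $\|\cdot\|_*$ is weaker than the norms of $L_\infty(\Omega)$ and
$H^1(\Omega)$.

Put $\Delta_k=\partial_z^2-k^2$. We assume that the layer is Rayleigh
unstable: for some $k_*>0$ and $\Real\sigma_*>0$ the equation
\begin{equation}\label{2.3}
(\sigma_*+ik_*U)\Delta_{k_*}\Psi=ik_*U''\Psi
\end{equation}
has a nonzero solution $\Psi\in H^2(\bR)$.

\subsection{The adjoint equation}

The formal adjoint of the linear operator that drives \eqref{2.2} is
\[
\cL\varphi=\nu\Delta\varphi+U\partial_1\varphi-U'\varphi_1e_d .
\]
For $k>0$ and a function $\Phi(z)$ we introduce the solenoidal field
\begin{equation}\label{2.4}
\psi[k,\Phi]=e^{-ikx_1}\big(\Phi'e_1+ik\Phi e_d\big).
\end{equation}
Taking the curl, one sees that $\psi=\psi[k,\Phi]$ satisfies
$\cL\psi=\sigma\psi+\nabla\pi$ if and only if
\begin{equation}\label{2.5}
\nu\Delta_k^2\Phi-ik\big(\Delta_k(U\Phi)-U''\Phi\big)=\sigma\Delta_k\Phi .
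\end{equation}
Here $\pi$ is $i/k$ times the first component of $\cL\psi-\sigma\psi$.

\subsection{Description of unstable modes}

The persistence of Rayleigh modes under small viscosity is classical; see, for
instance, \cite{G}. We need also to know that the adjoint modes vanish
nowhere, so we give the proof.

\begin{lem}\label{l2.1}
There are $\nu_0>0$ and $k^*>k_*$ with the following property. For
$0<\nu\le\nu_0$ and $k\in[k_*,k^*]$, equation \eqref{2.5} has a smooth solution
with $\Real\sigma\ge\Real\sigma_*/2$ such that
\begin{equation}\label{2.6}
|\Phi^{(n)}(z)|\le C_ne^{-k|z|},\qquad
|\Phi(z)|+|\Phi'(z)|\ge ce^{-\Lambda|z|}
\end{equation}
for all $z$, and
\begin{equation}\label{2.7}
|\Real(\Phi'/\Phi)|\ge k/2,\qquad |\Phi^{(n)}|\le C_n|\Phi|
\end{equation}
for all large $|z|$. The positive constants $c,C_n,\Lambda$ depend on $k$ and
$\nu$.
\end{lem}

\begin{proof}
For $\Real\sigma>0$ and $\nu\ge0$ put $R_\nu=(\sigma+ikU-\nu\Delta_k)^{-1}$.
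The energy estimate gives $\|R_\nu\|_{L_2\to L_2}\le1/\Real\sigma$.
Differentiating the equation, we see that $R_\nu$ is bounded on each
$H^n(\bR)$, uniformly in $\nu$ and locally uniformly in $\sigma,k$. A function
$\Phi\in H^2$ solves \eqref{2.5} if
\[
\Phi=T\Phi,\qquad T(\sigma,k,\nu)\Phi=ikR_\nu\Delta_k^{-1}(U''\Phi).
\]
The operator $T$ is compact on $H^2$ and holomorphic in $\sigma$. Since
$R_\nu-R_0=\nu R_\nu\Delta_kR_0$ and $\Delta_k^{-1}U''$ maps $H^2$ to $H^4$, it
tends in norm to $T(\sigma,k_*,0)$ as $(k,\nu)\to(k_*,0)$, locally uniformly
in $\sigma$.

The fixed points of $T(\sigma_*,k_*,0)$ are the functions
$\Psi/(\sigma_*+ik_*U)$, where $\Psi$ solves \eqref{2.3}. Since
$I-T(\sigma,k_*,0)$ is invertible for large $\Real\sigma$, it is invertible in
a punctured neighborhood of $\sigma_*$. By the operator Rouch\'e theorem
\cite{GS}, a holomorphic family of this type which is close enough to
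$I-T(\cdot,k_*,0)$ on a small circle around $\sigma_*$ fails to be invertible
somewhere inside the circle. Thus we get fixed points $\Phi$, of unit norm,
with $\sigma\to\sigma_*$ as $(k,\nu)\to(k_*,0)$.

By compactness, these $\Phi$ converge along subsequences in $H^2\subset C^1$
to nonzero fixed points of $T(\sigma_*,k_*,0)$. Equation \eqref{2.3} is of
second order, so such a limit and its derivative have no common zero. Hence
$|\Phi|+|\Phi'|>0$ on $[-R,R]$ for $(k,\nu)$ near $(k_*,0)$. For $z\ge R$ we
have
\[
\Phi=A_1e^{-kz}+A_2e^{-\mu z},\qquad
\mu^2=k^2+(\sigma+ikU(R))/\nu,\qquad\Real\mu>k,
\]
with $(A_1,A_2)\ne0$, and similarly for $z\le-R$. This gives \eqref{2.6} and
\eqref{2.7}.
\end{proof}

{\bf Remark.} Profiles satisfying \eqref{2.1}, \eqref{2.3} exist. For
Rayleigh's profile $U=\max(-1,\min(1,z))$ we have $U''=\delta_{-1}-\delta_1$,
and $T(\sigma,k,0)$ has a nonzero fixed point in $H^1$ when
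$\sigma^2+(k-\frac12)^2=\frac14e^{-4k}$; see \cite{DR}. For $k=\frac12$ this
gives $\sigma=1/(2e)$. Under mollification of $U$ the operators $T$ converge
in norm on $H^1$, so the same theorem from \cite{GS} applies.

\medskip
Put $\alpha=k_*/10$. From now on we fix $\nu\in(0,\nu_0]$ and a period $P$ so
large that $\kappa\le\min\{\alpha/8,(k^*-k_*)/2\}$. We choose four distinct
wave numbers in $\kappa\mathbb Z$:
\begin{equation}\label{2.8}
k_1,k_2\in[k_*,k^*],\qquad k_3=\kappa,\qquad k_4=2\kappa\le\alpha/4 .
\end{equation}
For $l=1,2$ let $\sigma_l,\Phi_l,\pi_l$ be the mode with wave number $k_l$, and
let $\Lambda$ serve for both modes. The constants $c,C>0$ below may depend on
$U,\nu,P$ and on the covariance of the errors. They do not depend on $L$,
$\eps$ or the control.

\section{Statistical problem for the controlled flow}

\subsection{Initial considerations}

In a channel computation each plane $z={\rm const}$ is usually Fourier
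transformed as a whole. The rounding error at a point is then proportional to
the norm $r_v(z)$ of the perturbation on that plane. This suggests adding to
\eqref{2.2} a Gaussian force of amplitude $\eps r_v(z)$. We allow any larger
amplitude depending on $t$ and $z$.

The mechanism behind our results is the following. A wall control reaches the
unstable modes only with a factor of order $e^{-k_*L}$, so it must be large.
The errors caused by this large flow contain long waves, which cross the
channel with much less damping. In the layer they cause new errors, and these
excite the unstable modes again. The controller can try to cancel the long
waves, but this takes a still larger flow closer to the walls. Our proof
follows this chain up to the walls.

\subsection{Gaussian fields}

Let $(\cF_t)$ be a filtration satisfying the usual conditions. Let
$W=(W_1,\dots,W_d)$ consist of independent real $(\cF_t)$-Wiener processes on
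$\bT\times\bR$ with the same translation invariant spatial covariance $K$. We
assume that the spectral density $\hat K(k,\xi)$, $k\in\kappa\mathbb Z^{d-1}$,
$\xi\in\bR$, is integrable and that
\begin{equation}\label{3.1}
\hat K(k,\xi)\ge c\,(1+|k|+|\xi|)^{-2N}
\end{equation}
for some integer $N$. Thus the errors may have any finite smoothness. For
complex scalar or vector functions put
\[
(f,g)_K=\sum_k\int\hat K(k,\xi)\,\hat f(k,\xi)\cdot
\overline{\hat g(k,\xi)}\,d\xi,\qquad \|f\|_K^2=(f,f)_K .
\]
The martingale $\int\la f,dW\ra$ has quadratic variation $\int\|f\|_K^2dt$. We
have $\|\bar f\|_K=\|f\|_K$ and
\begin{equation}\label{3.2}
\|f\|_K\le C\|f\|_{L_1},\qquad |\la f,b\ra|\le C\|f\|_K\|b\|_{H^N}.
\end{equation}
Functions with different wave numbers in $x'$ are orthogonal for
$(\cdot,\cdot)_K$.

\subsection{Real processes}

Let $\rho(t,z)\ge0$ be progressively measurable, with
$\int_0^t(\int\rho\,dz)^2dt'<\infty$ almost surely for each $t$.

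\begin{deff}
{\rm A \emph{real process} is an adapted process $v(t)$, $t\ge0$, whose values
are solenoidal fields in $L_2(\Omega)$, whose paths are weakly continuous,
whose initial value $v_0$ is nonrandom, and which satisfies
\begin{equation}\label{3.3}
d\la v,\varphi\ra=\big(\la v,\cL\varphi\ra+\la v\otimes v,\nabla\varphi\ra\big)dt
+\la\rho\varphi,dW\ra
\end{equation}
for all solenoidal $\varphi\in C_0^\infty(\Omega)$. For the Oseen equations the
term with $v\otimes v$ is omitted.}
\end{deff}

No boundary condition is imposed. The definition therefore covers every
nonanticipating control on the walls, and every control acting outside
$\Omega$ in a wider channel. For $\rho=\eps r_v$ the noise coefficient is a
Lipschitz map from $L_2$ to Hilbert--Schmidt operators, which is the usual
setting of existence theory. Our lower bounds apply to all real processes and
do not use that theory.

We also consider the Oseen equations with pointwise linear errors
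$\eps v\,dW_1$. In this case \eqref{3.3} is replaced by
\begin{equation}\label{3.4}
d\la v,\varphi\ra=\la v,\cL\varphi\ra\,dt+\eps\la v\cdot\varphi,dW_1\ra .
\end{equation}

For $\delta>0$ and $t_0\ge0$ define the exit time
\[
\tau(t_0)=\inf\{t>t_0:\ \|v(\cdot)\|_*>\delta
\mbox{ on a subset of }[t_0,t]\mbox{ of positive measure}\}.
\]

\subsection{The main results}

Throughout, $U,\nu,P$ are as in Section 2 and $W$ satisfies \eqref{3.1}.

\begin{theorem}\label{main}
There are constants $\gamma,c_1,C_2,L_0>0$ with the following property. For
each $L\ge L_0$ there is a seminorm $q(v)\le\min\{\|v\|,\|v\|_*\}$ on the
solenoidal fields in $L_2(\Omega)$, whose kernel has infinite codimension,
such that the assertions below hold. Let
\[
\eps\ge e^{-c_1L},\qquad \delta=\eps e^{-C_2L},
\]
and let $v$ be any real process with $\rho\ge\eps r_v$ and $v_0\ne0$.

{\rm (i)} For the Navier--Stokes equations, $\tau(0)<\infty$ almost surely. If
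$q(v_0)>0$ and $\|v_0\|_*\le\delta$, then
\begin{equation}\label{3.5}
\bE\,\tau(0)\le\gamma^{-1}\log\big(\delta/q(v_0)\big).
\end{equation}

{\rm (ii)} If, in addition, $\|v(t)\|_*$ is continuous in $t$, then almost
surely $v(t)\ne0$ for all $t$, and $\limsup_{t\to\infty}\|v(t)\|_*\ge\delta$.

{\rm (iii)} For the Oseen equations,
$\liminf_{t\to\infty}e^{-\gamma t}\|v(t)\|>0$ almost surely.
\end{theorem}

Assertion (i) excludes retention near the steady flow, however small the
initial perturbation is. Assertion (ii) excludes convergence to it, even with
small positive probability and even after an arbitrarily large transient.

\begin{theorem}\label{point}
The constants $c_1,L_0$ can be chosen so that the following also holds. Let
$L\ge L_0$ and $\eps\ge e^{-c_1L}$. Then every real process for \eqref{3.4}
with $\bE\int_0^t\|v\|^2dt'<\infty$ for all $t$ satisfies
\[
\bE\|v(t)\|^2\ge e^{2\gamma t}q(v_0)^2,\qquad t\ge0 .
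\]
\end{theorem}

The exponential dependence on $L$ cannot be improved, apart from the constant.

\begin{theorem}\label{conv}
There is $C_1>0$ such that the following holds for $L\ge L_0$ and
$\eps\le e^{-C_1L}$. Consider the Oseen equations, either with
$\rho=\eps r_v$ or in the form \eqref{3.4}. Let $v_0$ be the restriction to
$\Omega$ of a solenoidal field $\tilde v_0\in L_2(\bT\times\bR)$. Then there is
a feedback control on the walls for which
\[
\bE\|v(t)\|^2\le Ce^{CL}e^{-ct/L^2}\|\tilde v_0\|^2 .
\]
\end{theorem}

\subsection{Instability theorem}

Growth in mean square does not imply almost sure growth. A controller who sets
the intensity of a one or two-dimensional Brownian motion can let it run until
it happens to be small. We shall use the fact that this is impossible in
higher dimension.

Let $\cX=\cX_1\oplus\dots\oplus\cX_4$ be a sum of complex Hilbert spaces, and
let
\[
dX=F\,dt+dZ
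\]
be a continuous It\^o process in $\cX$. Let $T_l\,dt$ be the scalar quadratic
variation of the component of $Z$ in $\cX_l$, and put
\[
M=2\Real\int(X,dZ),\qquad m=\min(T_1,T_2)+\min(T_3,T_4).
\]
Let $\tau\ge t_0$ be a stopping time. Suppose that for almost all
$t\in(t_0,\tau)$
\begin{align}
d\la M\ra/dt&\le2|X|^2\max_lT_l,\label{3.6}\\
\max_lT_l&\le C_*m,\label{3.7}\\
2\Real(X,F)&\ge2\gamma|X|^2-m/2,\label{3.8}
\end{align}
where $C_*,\gamma>0$ are constants.

\begin{theorem}\label{abs}
Put $p=1/(2C_*)$ and
$V(t)=e^{2p\gamma(t\wedge\tau)}|X(t\wedge\tau)|^{-2p}$. On the event
$\{X(t_0)\ne0\}$ we have $\sup_{t\ge t_0}V(t)<\infty$ almost surely, and
$\bE(V(t)\,|\,\cF_{t_0})\le V(t_0)$.
\end{theorem}

\begin{proof}
Put $A=|X|^2$, so that $dA=(2\Real(X,F)+\sum T_l)\,dt+dM$. Note that
$\sum T_l\ge\max T_l+m$. As long as $A>0$ and $t<\tau$, It\^o's formula and
\eqref{3.6}--\eqref{3.8} show that the drift of $A^{-p}$ is at most
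\[
-pA^{-p-1}\Big(2\gamma A-\frac m2+\sum_lT_l-(1+p)\max_lT_l\Big)
\le-2p\gamma A^{-p}.
\]
So $V$, stopped when $A$ first falls to $1/n$, is a nonnegative
supermartingale. Given $\cF_{t_0}$, the maximal inequality bounds the
probability that this happens before $\tau$ by $(nA(t_0))^{-p}$. Letting
$n\to\infty$, we see that $A$ does not vanish and that $V$ is a nonnegative
supermartingale. Both assertions follow.
\end{proof}

\section{Construction of the process $X$}

The coordinates of $X$ will be the pairings of $v$ with compactly supported
solenoidal fields. The control does not appear in their equations. Put
\begin{equation}\label{4.1}
\begin{gathered}
\eta=\min\Big\{\frac1{10},\frac\alpha{4\Lambda}\Big\},\qquad \theta=10^{-3},\\
w(z)=\frac{\alpha L^2}{L-|z|},\qquad \omega(z)=e^{-(1+\eta/200)w(z)} .
\end{gathered}
\end{equation}
We always suppose that $L$ is large. Then $\eta L/2>R$, and
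\begin{equation}\label{4.2}
\omega\le e^{-\alpha L}\ \mbox{ on }(-L,L),\qquad
\omega\ge e^{-3\alpha L}\ \mbox{ for }|z|\le L/2+1 .
\end{equation}

\subsection{Fields attached to the layer}

Let $\chi_L(z)$ equal $1$ for $|z|\le L/2$ and $0$ for $|z|\ge L/2+1$, with
derivatives bounded independently of $L$. For $l=1,2$ put
$\psi_l=\psi[k_l,\chi_L\Phi_l]$. Then
\begin{equation}\label{4.3}
\cL\psi_l=\sigma_l\psi_l+\nabla(\chi_L\pi_l)+f_l,
\end{equation}
where $f_l$ is supported in $L/2\le|z|\le L/2+1$. Since $k_l\ge10\alpha$,
\eqref{2.6} and \eqref{4.2} give, for all multi-indices $\beta$,
\begin{equation}\label{4.4}
|\partial^\beta f_l|\le C_\beta e^{-2\alpha L}\omega .
\end{equation}

\subsection{Fields between the layer and the walls}

We describe the upper half of the channel. Define
\[
z_0=\eta L,\qquad h_j=\eta(L-z_j),\qquad z_{j+1}=z_j+\theta h_j,
\]
so that $z_j\to L$, and put
\[
w_j=w(z_j),\qquad \lambda_j=w'(z_j),\qquad n_j=\lambda_jh_j=\eta w_j .
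\]
We have $\alpha\le\lambda_j\le Cw_j^2$, $h_j^{-1}\le\lambda_j$ and
$L\le w_j/\alpha$. Hence any power of $\lambda_j$, $h_j^{-1}$ or $L$ can be
absorbed by a factor $e^{-cw_j}$. The numbers $w_j\ge\alpha L$ form an
increasing geometric progression, so for each $c>0$
\begin{equation}\label{4.5}
\sum_je^{-cw_j}\le Ce^{-c\alpha L}.
\end{equation}

In the local variable $u=(z-z_j)/h_j$, for $|u|\le\frac12$ and
$s\in[\frac12,1]$, consider the Gaussian
\begin{equation}\label{4.6}
g_j(s,z)=s^{-1/2}\exp\Big(-w_j-n_j\Big[\frac{(u+1)^2}{2s}-\frac12
-\frac{1-s}{16}\Big]\Big).
\end{equation}
Its graph touches that of $e^{-w}$ at $s=1$, $u=0$.

\begin{lem}\label{l4.1}
The following statements hold, with constants independent of $j$.

{\rm (i)} $\partial_z^2g_j=2\lambda_j^2n_j^{-1}\partial_sg_j+\frac18\lambda_j^2g_j$.
Moreover, $\frac12\lambda_jg_j\le-\partial_zg_j\le3\lambda_jg_j$ and
$|\partial_z^ng_j|\le C_n\lambda_j^ng_j$.

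{\rm (ii)} If $|u|\ge\frac14$ or $s=\frac12$, then $g_j\le Ce^{-cw_j}\omega$.

{\rm (iii)} If $|u|\le2\theta$ and $s\ge1-\theta$, then
$g_j\ge e^{cw_j}\omega$.
\end{lem}

\begin{proof}
Up to a constant, $g_j$ is $e^{-n_js/16}$ times the heat kernel of variance
$sh_j^2/n_j$ centered at $z_j-h_j$. Also
$\partial_zg_j=-\lambda_j(u+1)s^{-1}g_j$. This gives (i).

Next, $w(z)=w_j/(1-\eta u)=w_j+n_ju+n_j\eta u^2/(1-\eta u)$. Therefore
$g_j=s^{-1/2}e^{-w(z)}e^{-n_jE}$, where
\[
E=\Big(\frac12-\frac\eta{1-\eta u}\Big)u^2
+(1-s)\Big(\frac{(u+1)^2}{2s}-\frac1{16}\Big).
\]
In our range of $u$ and $s$,
\[
\frac{u^2}4+\frac{1-s}{16}\le E\le\frac{u^2}2+\frac94(1-s).
\]
In case (ii) we have $E\ge1/64$ and $w(z)\le1.06\,w_j$. Hence
\[
g_j/\omega\le\sqrt2\exp\big(-\eta w_j(1/64-1.06/200)\big)
\le\sqrt2\,e^{-\eta w_j/100}.
\]
In case (iii) we have $E\le3\theta$ and $w(z)\ge0.99\,w_j$. Hence
\[
g_j/\omega\ge\exp\big(\eta w_j(0.99/200-3\theta)\big)\ge e^{\eta w_j/1000}.
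\qedhere
\]
\end{proof}

Fix $\chi\in C_0^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac14,\frac14]$. Put $\chi_j(z)=\chi(u)$ and
\begin{equation}\label{4.7}
\psi_{lj}(s)=\psi\big[k_l,\lambda_j^{-1}\chi_jg_j(s,\cdot)\big],\qquad l=3,4 .
\end{equation}
These fields are supported in $\eta L/2\le z<L$, where $U$ is constant. In the
lower half of the channel we use the functions $\chi_j(-z)$ and $g_j(s,-z)$ in
the same way. From now on $j$ runs over both families.

By Lemma \ref{l4.1}(i),
\begin{equation}\label{4.8}
\cL\psi_{lj}=2\nu\lambda_j^2n_j^{-1}\partial_s\psi_{lj}
+\sigma_{lj}\psi_{lj}+f_{lj},
\end{equation}
where $\sigma_{lj}=\nu(\lambda_j^2/8-k_l^2)-ik_lU(\pm R)$ and $f_{lj}(s)$
collects the terms containing derivatives of $\chi_j$. By \eqref{2.8},
\begin{equation}\label{4.9}
\Real\sigma_{lj}\ge\nu\lambda_j^2/16 .
\end{equation}
Derivatives of $\chi_j$ vanish for $|u|<\frac14$. So Lemma \ref{l4.1}(i),(ii)
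gives
\begin{gather}
|\partial^\beta f_{lj}(s)|+\lambda_j|\partial^\beta\psi_{lj}(\tfrac12)|
\le C_\beta e^{-cw_j}\omega,\label{4.10}\\
|\psi_{lj}|+\lambda_j^{-1}|\nabla\psi_{lj}|
\le C\big(\chi_jg_j+e^{-cw_j}\omega\big).\label{4.11}
\end{gather}
Thus each field solves the adjoint equation up to remainders which are
exponentially small compared with $\omega$. By Lemma \ref{l4.1}(iii), the
Gaussians themselves are exponentially large compared with $\omega$ on
intervals that cover $\eta L\le|z|<L$.

\subsection{The equation for $X$}

Let $\cX_1=\cX_2=\bC$ and
$\cX_3=\cX_4=\bigoplus_jL_2(\frac12,1)$. Define $X=X(v)$ by
\[
X_l=\la v,\psi_l\ra\quad(l=1,2),\qquad
X_{lj}(s)=\la v,\psi_{lj}(s)\ra\quad(l=3,4).
\]
All derivatives of $\psi_{lj}$ are $O(e^{-cw_j})$. Hence $X$ is a bounded
linear map from $L_2(\Omega)$ to $\cX$. We set $q(v)=c_L|X(v)|$, with $c_L>0$
so small that $q(v)\le\min\{\|v\|,\|v\|_*\}$. Infinitely many of the
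solenoidal fields $\psi_{3j}$ have disjoint supports, so the kernel of $q$ has
infinite codimension.

If $v$ is a real process, then $X(v(t))$ is a continuous It\^o process in
$\cX$, by \eqref{3.3} and the stochastic Fubini theorem \cite{DZ}. Its drift
$F$ has coordinates $\la v,\cL\psi\ra+\la v\otimes v,\nabla\psi\ra$. Put
\begin{align*}
\cD(v)&=\sum_{l=1,2}|\la v,f_l\ra|^2+\sum_{l=3,4}\sum_j
\Big(\lambda_j^2|\la v,\psi_{lj}(\tfrac12)\ra|^2
+\int_{1/2}^1|\la v,f_{lj}\ra|^2ds\Big),\\
\cQ(v)&=\sum_{l=1,2}|\la v\otimes v,\nabla\psi_l\ra|^2+\sum_{l=3,4}\sum_j
\lambda_j^{-2}\int_{1/2}^1|\la v\otimes v,\nabla\psi_{lj}\ra|^2ds .
\end{align*}

\begin{lem}\label{l4.2}
Let $2\gamma=\min\{\Real\sigma_*/2,\ \nu\alpha^2/16\}$. For solenoidal
$v\in L_2(\Omega)$,
\begin{equation}\label{4.12}
2\Real(X,F)\ge2\gamma|X|^2-C\cD(v)-C\cQ(v).
\end{equation}
For the Oseen equations the last term is absent.
\end{lem}

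\begin{proof}
For $l=1,2$ the gradient in \eqref{4.3} is orthogonal to $v$. Hence
\[
F_l=\sigma_lX_l+\la v,f_l\ra+\la v\otimes v,\nabla\psi_l\ra,
\]
and we apply Young's inequality. For $l=3,4$ we use \eqref{4.8}. The
derivative in $s$ contributes
\[
2\nu\lambda_j^2n_j^{-1}\big(|X_{lj}(1)|^2-|X_{lj}(\tfrac12)|^2\big)
\ge-2\nu\lambda_j^2|\la v,\psi_{lj}(\tfrac12)\ra|^2 .
\]
By \eqref{4.9} and Young's inequality, the other terms contribute at least
\[
\int_{1/2}^1\Big(\frac{\nu\lambda_j^2}{16}|X_{lj}|^2
-\frac{32}{\nu\lambda_j^2}\big(|\la v,f_{lj}\ra|^2
+|\la v\otimes v,\nabla\psi_{lj}\ra|^2\big)\Big)ds .
\]
It remains to sum and to use $\lambda_j\ge\alpha$.
\end{proof}

\section{Check of assumptions \eqref{3.6}--\eqref{3.8}}

For the process just constructed,
\[
T_l=\|\rho\psi_l\|_K^2\quad(l=1,2),\qquad
T_l=\sum_j\int_{1/2}^1\|\rho\psi_{lj}\|_K^2\,ds\quad(l=3,4).
\]

\subsection{Orthogonality of the four components}

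Put $\varphi_l=\bar X_l\psi_l$ for $l=1,2$, and
$\varphi_l=\sum_j\int\bar X_{lj}\psi_{lj}\,ds$ for $l=3,4$. Then
\[
dM=\sum_l\la\rho\varphi_l+\rho\bar\varphi_l,dW\ra .
\]
Since $\rho$ does not depend on $x'$, the eight fields
$\rho\varphi_l,\rho\bar\varphi_l$ have the distinct wave numbers $\mp k_l$.
They are therefore orthogonal, and the Cauchy--Schwarz inequality gives
\[
d\la M\ra/dt=2\sum_l\|\rho\varphi_l\|_K^2\le2\sum_l|X_l|^2T_l .
\]
This proves \eqref{3.6}.

\subsection{Bounds for the quadratic variations}

Put
\[
|\rho|_\omega=\int_{-L}^L\rho\,\omega\,dz,\qquad
B=\sum_j\int_{1/2}^1\Big(\int\rho\chi_jg_j\,dz\Big)^2ds .
\]

\begin{lem}\label{l5.1}
For all large $L$,
\begin{equation}\label{5.1}
m\ge|\rho|_\omega^2+cB/L,\qquad
\max_lT_l\le C\big(B+e^{6\alpha L}|\rho|_\omega^2\big).
\end{equation}
\end{lem}

\begin{proof}
The upper bound follows from the first inequality in \eqref{3.2}, together
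with \eqref{4.2}, \eqref{4.5} and \eqref{4.11}.

Let $l=1,2$. We use the second inequality in \eqref{3.2} with $b=\bar\psi_l$,
whose norm in $H^N$ is bounded independently of $L$. By \eqref{2.6},
\eqref{4.2} and $4\Lambda\eta\le\alpha$,
\begin{equation}\label{5.2}
\begin{aligned}
T_l\ge c\Big(\int\rho|\psi_l|^2dz\Big)^2
&\ge ce^{-4\Lambda\eta L}\Big(\int_{|z|\le\eta L}\rho\,dz\Big)^2\\
&\ge ce^{\alpha L}\Big(\int_{|z|\le\eta L}\rho\,\omega\,dz\Big)^2 .
\end{aligned}
\end{equation}

Let $l=3,4$. Now we take $b=e^{ik_lx_1}\zeta(z)e_1$, where $\zeta=1$ on
$[-L,L]$ and $\|b\|_{H^N}^2\le CL$. The derivative $\partial_zg_j$ has constant
sign on the support of $\chi_j$, and $\rho\ge0$. So Lemma \ref{l4.1}(i),(ii)
gives
\[
|\la\rho\psi_{lj},b\ra|
=\lambda_j^{-1}\Big|\int\rho\,\partial_z(\chi_jg_j)\,dz\Big|
\ge\frac12\int\rho\chi_jg_j\,dz-Ce^{-cw_j}|\rho|_\omega .
\]
Squaring, integrating in $s$ and summing, we obtain
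\begin{equation}\label{5.3}
T_l\ge cB/L-Ce^{-cL}|\rho|_\omega^2 .
\end{equation}

Finally, let $I_j$ be the interval $0\le u\le\theta$. These intervals cover
$\eta L\le|z|<L$. By Lemma \ref{l4.1}(iii), the Cauchy--Schwarz inequality and
\eqref{4.5},
\begin{equation}\label{5.4}
B\ge\theta\sum_je^{2cw_j}\Big(\int_{I_j}\rho\,\omega\,dz\Big)^2
\ge ce^{cL}\Big(\int_{\eta L\le|z|<L}\rho\,\omega\,dz\Big)^2 .
\end{equation}
Add \eqref{5.2} and \eqref{5.3}, and apply \eqref{5.4} to one half of the term
$cB/L$. For large $L$ this gives the lower bound for $m$.
\end{proof}

Inequality \eqref{3.7}, with a constant $C_*$ depending on $L$, follows from
\eqref{5.1}.

\subsection{Estimate of the drift}

Since $r_v\le\rho/\eps$, inequalities \eqref{4.4}, \eqref{4.5} and
\eqref{4.10} give
\[
C\cD(v)\le Ce^{-cL}\eps^{-2}|\rho|_\omega^2 .
\]
Choose $c_1$ smaller than half of the constant $c$ in this exponent. Then
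$C\cD(v)\le m/4$ for $\eps\ge e^{-c_1L}$ and $L\ge L_0$, by \eqref{5.1}.

Suppose that $\|v\|_*\le\delta$. The modulus of the gradient of each of our
fields $\psi$ depends on $z$ only, so
\[
|\la v\otimes v,\nabla\psi\ra|\le\int r_v^2\,|\nabla\psi|\,dz
\le\frac\delta\eps\int\rho\,|\nabla\psi|\,dz .
\]
The factor $\lambda_j$ in the bound \eqref{4.11} for $\nabla\psi_{lj}$ is
exactly compensated by the factor $\lambda_j^{-2}$ in $\cQ$. Hence, by
\eqref{4.2}, \eqref{4.5} and \eqref{5.1},
\[
C\cQ(v)\le C(\delta/\eps)^2\big(B+e^{6\alpha L}|\rho|_\omega^2\big)\le m/4
\]
if $\delta=\eps e^{-C_2L}$ with $C_2$ large. By Lemma \ref{l4.2}, inequality
\eqref{3.8} holds for almost all $t\in(t_0,\tau(t_0))$. For the Oseen
equations it holds for almost all $t$.

\subsection{Completion of the proof of Theorem \ref{main}}

We apply Theorem \ref{abs} with each rational $t_0\ge0$, taking
$\tau=\tau(t_0)$ for the Navier--Stokes equations and $\tau=\infty$ for the
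Oseen equations. Note that $q(v(t))$ is continuous and is at most $\delta$ for
$t_0<t<\tau(t_0)$. So the following holds almost surely, for all rational
$t_0$ with $X(t_0)\ne0$.

\smallskip
(a) For the Navier--Stokes equations, $\tau(t_0)<\infty$ and $X\ne0$ on
$[t_0,\tau(t_0)]$. For the Oseen equations,
$\inf_{t\ge t_0}e^{-\gamma t}|X(t)|>0$.

\smallskip
If $X$ vanishes on a time interval, so does its quadratic variation. Then
$|\rho|_\omega=0$ almost everywhere on that interval by \eqref{5.1}, and $v=0$
there by weak continuity. This gives a second almost sure statement.

\smallskip
(b) Every interval on which $v$ does not vanish identically contains a
rational $t_0$ with $X(t_0)\ne0$.

\smallskip
Since $v_0\ne0$, assertion (iii) follows from (a) and (b). The finiteness of
$\tau(0)$ follows as well, because $\tau(0)=\infty$ implies $\tau(t_0)=\infty$
for all $t_0$. If $q(v_0)>0$ and $\|v_0\|_*\le\delta$, Theorem \ref{abs} gives
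\[
\bE\,e^{2p\gamma\tau(0)}\le\big(\delta/q(v_0)\big)^{2p},
\]
and \eqref{3.5} follows by Jensen's inequality.

Now let $\|v(t)\|_*$ be continuous, and suppose that it has a first zero
$t_*$. On some interval $[t_1,t_*)$ we have $0<\|v\|_*<\delta$. By (b) this
interval contains a rational $t_0$ with $X(t_0)\ne0$. Then $\tau(t_0)\ge t_*$,
and (a) gives $X(t_*)\ne0$, a contradiction. So $v$ never vanishes. If
$\|v(t)\|_*<\delta$ for all large $t$, then (b) gives a rational $t_0$ with
$X(t_0)\ne0$ and $\tau(t_0)=\infty$, which contradicts (a). This proves (ii)
and completes the proof of Theorem \ref{main}.

\section{The case of pointwise errors}

For equation \eqref{3.4} we use the same process $X$. Its quadratic variation
is now $\eps^2S(v)\,dt$, where
\[
S(v)=\sum_{l=1,2}\|v\cdot\psi_l\|_K^2
+\sum_{l=3,4}\sum_j\int_{1/2}^1\|v\cdot\psi_{lj}\|_K^2\,ds\le C\|v\|^2 .
\]

\begin{lem}\label{l6.1}
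For all large $L$ and all real $v\in L_2(\Omega)$ we have
$\cD(v)\le Ce^{-cL}S(v)$.
\end{lem}

\begin{proof}
Let $f$ be one of the fields $f_l$, $f_{lj}(s)$,
$\lambda_j\psi_{lj}(\frac12)$ entering $\cD$. It has compact support in
$\eta L/2\le|z|<L$ and takes values in the span of $e_1,e_d$. By \eqref{4.4}
and \eqref{4.10}, $|\partial^\beta f|\le C_\beta\varkappa\,\omega$, where
$\varkappa=e^{-2\alpha L}$ or $\varkappa=e^{-cw_j}$. In view of \eqref{4.5} it
suffices to prove that
\begin{equation}\label{6.1}
|\la v,f\ra|^2\le C\varkappa^2S(v).
\end{equation}

Take smooth functions $\vartheta_j(z)$, supported where $|u|\le2\theta$, with
$|\vartheta_j^{(n)}|\le C_nh_j^{-n}$ and $\sum\vartheta_j=1$ for
$\eta L\le|z|<L$. Put $\vartheta_*=1-\sum\vartheta_j$.

For $\psi=\psi[k,\Phi]$, the determinant formed from the components $1$ and $d$
of $\psi$ and $\bar\psi$ equals $-2ik|\Phi|^2\Real(\Phi'/\Phi)$. Where it is
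nonzero, Cramer's rule represents any field with values in the span of
$e_1,e_d$ as $b\psi+b'\bar\psi$. Since $v$ is real, \eqref{3.2} gives
\[
|\la v,b\psi+b'\bar\psi\ra|
\le C\|v\cdot\psi\|_K\big(\|b\|_{H^N}+\|b'\|_{H^N}\big).
\]

We represent $\vartheta_jf$ using $\psi=\psi_{3j}(s)$ with $s\ge1-\theta$. On
the support of $\vartheta_j$ we have $\Phi=g_j/\lambda_j$. By Lemma
\ref{l4.1}(i),(iii), the norms of $b$ and $b'$ are at most
$C\varkappa e^{-cw_j}$.

We represent $\vartheta_*f$ using $\psi=\psi_1$. Its support lies in
$\eta L/2\le|z|\le\eta L$. There \eqref{2.7} holds,
$|\Phi_1|\ge ce^{-\alpha L/4}$ and $\omega\le e^{-\alpha L}$. So the norms of
$b$ and $b'$ are at most $C\varkappa$. Altogether,
\[
|\la v,f\ra|\le C\varkappa\Big(\|v\cdot\psi_1\|_K
+\sum_je^{-cw_j}\|v\cdot\psi_{3j}(s)\|_K\Big).
\]
Squaring and averaging over $s\in[1-\theta,1]$ gives \eqref{6.1}.
\end{proof}

Under the hypothesis of Theorem \ref{point}, the drift and the diffusion
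coefficient of $X$ are square integrable. It\^o's formula and Lemmas
\ref{l4.2} and \ref{l6.1} give
\[
\frac d{dt}\bE|X|^2\ge2\gamma\,\bE|X|^2
+\big(\eps^2-Ce^{-cL}\big)\bE S(v).
\]
After decreasing $c_1$ and increasing $L_0$, the last term is nonnegative for
$\eps\ge e^{-c_1L}$. Hence
$\bE\|v(t)\|^2\ge\bE\,q(v(t))^2\ge e^{2\gamma t}q(v_0)^2$, which proves Theorem
\ref{point}.

\section{Stabilization under exponentially small errors}

As in \cite{F1}, \cite{DF}, we solve a problem in a larger domain and take the
trace of its solution on the walls as the control. The larger domain is
$G=\bT\times\bR$. Let $H$ be the space of solenoidal fields in $L_2(G)$, let
$\Pi$ be the orthogonal projection onto $H$, and put
\[
\cA v=\Pi\big(\nu\Delta v-U\partial_1v-U'v_de_1\big).
\]
We have an invariant decomposition $H=H_0\oplus H_1$, where $H_0$ consists of
the fields independent of $x'$. On $H_0$ the last component vanishes and
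$\cA=\nu\partial_z^2$.

\subsection{The unstable subspace}

On $H_1$ the operator $\Pi(\nu\Delta-U\partial_1)$ generates an analytic
semigroup, and its numerical range lies in
$\{\Real\sigma\le-\nu\kappa^2\}$. The remaining term of $\cA$ is relatively
compact. So the spectrum of $\cA|_{H_1}$ in $\{\Real\sigma\ge0\}$ consists of
finitely many eigenvalues of finite multiplicity, and the rest of the spectrum
is separated from the imaginary axis.

Let $Y\subset H_1$ be the corresponding real spectral subspace of $\cA^*$, let
$P_Y$ be the orthogonal projection onto it, and put $J=(\cA^*|_Y)^*$. Then
$P_Y\cA=JP_Y$. On the invariant subspace $H_1\cap Y^\perp$ we have
$\|e^{t\cA}\|\le Ce^{-ct}$. None of these objects depends on $L$. Define a
symmetric operator $\Gamma$ on $Y$ by
\[
\la\Gamma y,y\ra=\int_0^\infty e^{-2t}
\|e^{-tJ^*}y\|_{L_2(\{z>L\})}^2\,dt .
\]

\begin{lem}\label{l7.1}
We have $ce^{-CL}\le\Gamma\le C$.
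\end{lem}

\begin{proof}
The upper bound is clear. Consider first the same form with $L$ replaced by
$R$. Its kernel is invariant under $J^*$. If it were nonzero, its
complexification would contain an eigenfunction of $\cA^*$ vanishing for
$z>R$. Each Fourier coefficient in $x'$ of this eigenfunction has nonzero wave
number. Together with the corresponding coefficient of the pressure, it solves
a linear system of ordinary differential equations in $z$ and vanishes for
$z>R$. So it vanishes identically, and the form is positive definite.

The space $Y$ is finite-dimensional and invariant under translations in $x'$,
so it involves finitely many wave numbers. For $z>R$ the vorticity of a
generalized eigenfunction solves an equation with constant coefficients. Hence
the Fourier coefficients of the elements of $Y$ are decaying exponential
polynomials there. The restrictions of these elements to $\{z>R\}$ thus lie in
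a fixed finite-dimensional space on which the shifts in $z$ act as a matrix
exponential. Consequently
$\|y\|_{L_2(\{z>L\})}\ge ce^{-CL}\|y\|_{L_2(\{z>R\})}$ for $y\in Y$, and the
lower bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}

Let $P_0$ be the orthogonal projection onto $H_0$. We use the standard Gramian
feedback on $Y$ and damping on $H_0$:
\[
\cA_cv=\cA v-\Pi\big(1_{\{z>L\}}\Gamma^{-1}P_Yv+1_{\{|z|>L\}}P_0v\big).
\]
On $H_0$ this is the operator $\nu\partial_z^2-1_{\{|z|>L\}}\le-cL^{-2}$. On
$H_1$ the component $y=P_Yv$ of a solution of $\dot v=\cA_cv$ satisfies
\[
\dot y=(J-\Sigma\Gamma^{-1})y,\qquad \Sigma=P_Y\Pi1_{\{z>L\}}|_Y\ge0 .
\]
The definition of $\Gamma$ gives $(J+I)\Gamma+\Gamma(J^*+I)=\Sigma$, whence
$\frac d{dt}\la\Gamma^{-1}y,y\ra\le-2\la\Gamma^{-1}y,y\ra$. The component of
$v$ in $H_1\cap Y^\perp$ is driven by a force of norm at most $Ce^{CL}\|y\|$.
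By Lemma \ref{l7.1} we conclude that
\[
\|e^{t\cA_c}\|\le M_Le^{-\beta_Lt},\qquad M_L=Ce^{CL},\qquad\beta_L=cL^{-2}.
\]

Let $\tilde v$ be the mild solution \cite{DZ} in $G$ with generator $\cA_c$,
initial value $\tilde v_0$, and the errors acting in $\Omega$. For both types
of errors, the noise coefficient is Lipschitz and its Hilbert--Schmidt norm is
at most $C\eps\|\tilde v\|$. Therefore
\[
\bE\|\tilde v(t)\|^2\le M_L^2e^{-2\beta_Lt}\|\tilde v_0\|^2
+CM_L^2\eps^2\int_0^te^{-2\beta_L(t-t')}\bE\|\tilde v(t')\|^2dt' .
\]
If $\eps\le e^{-C_1L}$ with $C_1$ large, then $CM_L^2\eps^2\le\beta_L$, and
Gronwall's inequality gives
$\bE\|\tilde v(t)\|^2\le M_L^2e^{-\beta_Lt}\|\tilde v_0\|^2$. The feedback
force vanishes in $\Omega$. So the restriction of $\tilde v$ to $\Omega$ is a
real process, controlled by the trace of $\tilde v$ on the walls. This proves
Theorem \ref{conv}.

\end{document}
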